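\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\om}{\overline{\omega}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Optimal rates for finite state mean field games]{Optimal approximation rates for finite state mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider continuous time mean field games on a finite state space and ask how small $\epsilon_N$ can be if a given solution is to be the limit of $\epsilon_N$-Nash equilibria of the $N$-player games. For Lipschitz data, Cecchin and Fischer obtained $\epsilon_N\le C/\sqrt N$. Under the same assumptions, we attach to every solution a regret modulus, of some order $\kappa\ge1$, and show that decentralized strategies achieve $\epsilon_N\le CN^{-\kappa/2}$. Uniformly convex problems have $\kappa=2$, which gives $C/N$ without differentiability in the measure, monotonicity or a short horizon. For $1\le\kappa\le2$, two-state examples show that no open-loop or feedback strategies can improve this rate. For $\kappa>2$, and for linearly stable solutions, we construct feedback equilibria with exponentially small error, and we prove that this rate is optimal too.
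\end{abstract}
\maketitle

\section{Introduction}

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe symmetric games with many weakly interacting players. The limit model is usually justified by an approximation result: each of its solutions yields $\epsilon_N$-Nash equilibria of the $N$-player games, with $\epsilon_N\to0$. This paper is about the size of $\epsilon_N$ when time is continuous, the horizon is finite and the players move in a finite set, a setting studied by Gomes, Mohr and Souza \cite{GMS}.

Our starting point is the main result of Cecchin and Fischer \cite{CF}. For data that are Lipschitz in the measure, they show that every relaxed solution gives open-loop equilibria with $\epsilon_N\le C/\sqrt N$. They obtain feedback equilibria with the same error if the data are also Lipschitz in the control. The deviating player may use all the information in the system.

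The rate $1/N$ is known for more special models. Basna, Hilbert and Kolokoltsov \cite{BHK}, following \cite{KLY}, obtain it for finite state games with rates linear in the control, quadratic costs, and data having Lipschitz derivatives in the measure. For linear-quadratic diffusion games, Huang and Yang \cite{HY} prove it against deviations with full information; see also \cite{Liu}. Djete and Touzi \cite{DT} strengthen the approximation in a different direction, making it uniform in the initial states. If the master equation has a regular global solution, then exact Nash equilibria converge to the mean field game solution \cite{CDLL,BC,CP}.

In general a solution need not be a limit of exact equilibria. This was shown by Nutz, San Mart\'in and Tan \cite{NST} and by Cecchin, Dai Pra, Fischer and Pelino \cite{CDFP}; see \cite{DJS} for a recent selection result. In discrete time, Yardim, Goldman and He \cite{YGH} bound from below the error of the mean field policy itself. We are not aware of earlier results identifying the best rate over all strategies that approximate a given solution.

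Here we determine that rate, in the worst case, over a scale of classes that covers all Lipschitz games. Let $\om(\delta)$ be the time integral of the largest loss in the Hamiltonian that comes from keeping the mean field action when the measure and the value function are moved by $\delta$. We say that the solution has \emph{order} $\kappa$ if $\om(\delta)=O(\delta^\kappa)$. Every solution has order $1$, and solutions of uniformly convex problems have order $2$. The optimal errors are as follows.
\begin{center}
\begin{tabular}{lcc}
order & mean field strategy & best feedback strategies near the solution\\ \hline
$1\le\kappa\le2$ & $N^{-\kappa/2}$ & $N^{-\kappa/2}$\\
$\kappa>2$ & $N^{-\kappa/2}$ & $e^{-\Theta(N)}$
\end{tabular}
\end{center}
Each entry is an upper bound for all solutions of that order and a lower bound for some solution of that order. The first row also holds for open-loop strategies. In particular, the exponent of \cite{CF} cannot be improved on their whole class of games, whatever strategies are used. At the critical order $\kappa=2$, we show that linear stability of the solution already gives an exponentially small error.

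The proof in \cite{CF} compares the $N$-player costs with the mean field costs, and this comparison can lose $N^{-1/2}$. Instead, we write the gain from deviating exactly as an expected regret. This identity is a continuous time form of the performance difference lemma \cite{KL}. Converting a gap between actions into a faster rate is a familiar idea in reinforcement learning \cite{Far}, and exponential rates are known for nondegenerate restless bandit problems \cite{GGY}. Our notion of stability is that of Briani and Cardaliaguet \cite{BrC}, imposed at every initial time. The examples are games of bank-run type, as in \cite{NST}, and the exponential lower bound rests on a contagion effect similar to that of \cite{BFP}.

\subsection*{Structure of the paper}
Section~2 describes the games and the regret modulus, and computes the order in several classes of models. Section~3 treats decentralized strategies. In Section~4 we construct equilibria with exponentially small error, and in Section~5 we prove the lower bounds. Section~6 summarizes the results and states what remains open. Appendix~A deals with the passage from relaxed to ordinary controls.

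\section{Description of the model}

\subsection{Notations and assumptions}

Let $\Sigma=\{1,\dots,d\}$, let $S\subset\mathbb R^d$ be the simplex of probability measures on $\Sigma$, with vertices $e_x$, and fix $m_0\in S$ and $T>0$. We use the norm $|p|=\sum_x|p_x|$ for measures and $\|g\|=\max_x|g(x)|$ for functions. For flows of measures, $\|\mu-m\|_\infty=\sup_t|\mu(t)-m(t)|$.

The action space $(A,dist)$ is a compact metric space, and $\nu$ is a finite measure on a compact set $U$. The data are a measurable jump function $f(t,x,u,a,p)$ with $x+f\in\Sigma$, a running cost $c(t,x,a,p)$ and a terminal cost $\psi(x,p)$. Throughout we make the assumptions of the open-loop theorem of \cite{CF}:
\begin{itemize}
\item[\textbf{(A')}] The map $(t,a,p)\mapsto f(t,x,\cdot,a,p)\in L^1(\nu)$ is continuous, and $K$-Lipschitz in $p$.
\item[\textbf{(B')}] The costs $c$ and $\psi$ are continuous, and $K$-Lipschitz in $p$.
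\end{itemize}
We take $K$ so large that it also bounds $\nu(U)$, $|c|$ and $|\psi|$. Unless stated otherwise, $C$ denotes a constant that depends only on $T$, $d$ and $K$ and may change from line to line.

The transition rates are $\lambda(t,x,y,a,p):=\nu\{u:x+f(t,x,u,a,p)=y\}$ for $y\ne x$. Sums of rates over $y$ always exclude $y=x$. The rates are continuous and $\sum_y\lambda\le K$. As $f$ is integer valued, (A') gives
\begin{equation}\label{sep}
\nu\{u: f(t,x,u,a,p)\ne f(t,x,u,a,q)\}\le K|p-q|,
\end{equation}
so the rates are Lipschitz in $p$. One refinement below uses the condition
\begin{itemize}
\item[\textbf{(G)}] $\nu\{u:f(t,x,u,a,p)\ne f(t,x,u,b,p)\}\le\sum_y|\lambda(t,x,y,a,p)-\lambda(t,x,y,b,p)|$.
\end{itemize}
It holds for the standard representation of given rates in \cite[Section 2.5]{CF}.

For $g\in\mathbb R^d$ define
\begin{gather*}
H(t,x,a,p,g):=c(t,x,a,p)+\sum_y\lambda(t,x,y,a,p)[g(y)-g(x)],\\
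H^*(t,x,p,g):=\min_{a\in A}H(t,x,a,p,g),\qquad R:=H-H^*\ge0 .
\end{gather*}
We call $R$ the \emph{regret}, and we fix a Borel minimizer $a^*(t,x,p,g)$. When $a$ is replaced by a probability measure on $A$, the functions $\lambda$, $c$, $H$ and $R$ are integrated against it. Uniformly in $t,x,a$, the function $H$ is $2K$-Lipschitz in $g$, and Lipschitz in $p$ with constant $C(1+\|g\|)$. The same is true of $H^*$.

\subsection{N-player game}

A filtered probability space carries i.i.d.\ $\mathcal F_0$-measurable initial states $\xi_i$ with law $m_0$, and independent Poisson random measures $\N_i$, relative to the filtration, with intensity $dt\,\nu(du)$. An \emph{open-loop} strategy vector $\alpha$ consists of $N$ predictable $A$-valued processes. It determines the states
\[
X_i(t)=\xi_i+\int_0^t\!\int_U f(s,X_i(s^-),u,\alpha_i(s),\mu^N(s^-))\,\N_i(ds,du),
\]
where $\mu^N=\frac1N\sum_je_{X_j}$, and the costs
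\[
J_i(\alpha)=E\Big[\int_0^Tc(t,X_i(t),\alpha_i(t),\mu^N(t))\,dt+\psi(X_i(T),\mu^N(T))\Big].
\]
A \emph{feedback} vector $\gamma$ consists of Borel maps $\gamma_i:[0,T]\times\Sigma^N\to A$, used through $\alpha_i(t)=\gamma_i(t,X(t^-))$. It is \emph{symmetric} if it commutes with relabelling the players, and \emph{decentralized} if $\gamma_i$ depends only on $t$ and $x_i$.

\begin{definition}
The \emph{exploitability} of an open-loop vector is
\[
\Ex(\alpha):=\max_i\sup_\beta\big(J_i(\alpha)-J_i([\alpha^{-i};\beta])\big),
\]
where player $i$ switches to an arbitrary predictable process $\beta$ and the others keep their processes $\alpha_j$. For a feedback vector, $\Ex(\gamma)$ is defined in the same way, with the others keeping their maps $\gamma_j$. A vector is an \emph{$\epsilon$-Nash equilibrium} if $\Ex\le\epsilon$.
\end{definition}

These are the two notions of equilibrium used in \cite{CF}. As an intermediate step we also consider \emph{relaxed} feedback vectors, with values in $\mathcal P(A)$. They define a Markov chain with averaged rates and costs, and for them $\beta$ ranges over relaxed feedback strategies. The equilibria in our theorems are never relaxed.

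\subsection{Mean field game}

\begin{definition}\label{sol}
A \emph{solution} of the mean field game is a triple $(m,V,\hg)$, where $m:[0,T]\to S$ and $V:[0,T]\to\mathbb R^d$ are Lipschitz and $\hg:[0,T]\times\Sigma\to\mathcal P(A)$ is Borel, such that
\begin{align*}
&\dot m(t)=b(t,m(t)), && m(0)=m_0,\\
&\dot V(t,x)+H^*(t,x,m(t),V(t))=0, && V(T,x)=\psi(x,m(T)),
\end{align*}
and $R(t,x,\hg(t,x),m(t),V(t))=0$ for all $t,x$. Here
\[
b(t,p):=\sum_{x,y}p_x\,\lambda(t,x,y,\hg(t,x),p)(e_y-e_x).
\]
We call $\hg$ \emph{ordinary} if its values are Dirac measures.
\end{definition}

By \cite[Sections 3.2 and 3.3]{CF}, relaxed solutions in their sense exist, and each has the same flow $m$ as a relaxed feedback solution $\hg$. For the latter, let $V$ solve the backward equation above. Optimality and Dynkin's formula give
\[
\int_0^T\sum_xm_x(t)R(t,x,\hg(t,x),m(t),V(t))\,dt=0.
\]
Replacing $\hg(t,x)$ by $a^*(t,x,m(t),V(t))$ wherever the regret is positive therefore leaves the flow unchanged. So Definition~\ref{sol} covers the flows of all the solutions in \cite{CF}. From now on a solution is fixed. Note that $\|V(t)\|\le K(T+1)$.

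\begin{definition}
The \emph{regret modulus} of the solution is $\om(\delta):=\int_0^T\omega(t,\delta)\,dt$, where
\[
\omega(t,\delta):=\max\big\{R(t,x,\hg(t,x),p,g):x\in\Sigma,\ |p-m(t)|\le\delta,\ \|g-V(t)\|\le\delta\big\}.
\]
The solution has \emph{order} $\kappa$ if $\om(\delta)=O(\delta^\kappa)$ as $\delta\to0$.
\end{definition}

\subsection{Examples}

\begin{lemma}\label{orders}
\begin{enumerate}
\item We have $\omega(t,\delta)\le C\delta$. Thus every solution has order $1$.
\item Suppose that $\hg$ is ordinary and that, for some $\theta>0$ and $r>1$,
\[
R(t,x,a,m(t),V(t))\ge\theta\,dist(a,\hg(t,x))^r\quad\text{for all }t,x,a.
\]
Suppose also that $\lambda$ is Lipschitz in $a$, and that both $\phi=\lambda$ and $\phi=c$ satisfy, uniformly in the other variables,
\[
|\phi(a,p)-\phi(a',p)-\phi(a,q)+\phi(a',q)|\le L\,dist(a,a')|p-q|.
\]
Then the solution has order $r/(r-1)$.
\item Let $A\subset\mathbb R^k$ be convex, let $\lambda$ be affine in $a$, and let $c$ be $C^1$ and uniformly convex in $a$. Assume that $\nabla_a\lambda$ is bounded and that $\nabla_a\lambda$, $\nabla_ac$ are uniformly Lipschitz in $p$. Then every solution is ordinary and has order $2$.
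\item Let $A$ be finite, and let $\Delta(t)$ be the least, over $x$, of the gaps between the best and the second best action for $H(t,x,\cdot,m(t),V(t))$. Then $\om(\delta)\le C\delta\,\mathrm{Leb}\{t:\Delta(t)\le C\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving $(p,g)$ by $\delta$ from $(m(t),V(t))$ changes $H$ by at most $C\delta$, uniformly in $a$. This proves (1). It also shows that the minimizer does not change if $\Delta(t)>C\delta$, which gives (4).

In (2), the same perturbation changes $H(t,x,\hg(t,x),p,g)-H(t,x,a,p,g)$ by at most $L'\delta\,dist(a,\hg(t,x))$, for a constant $L'$. Hence
\[
\omega(t,\delta)\le\max_{s\ge0}(L'\delta s-\theta s^r)=O(\delta^{r/(r-1)}).
\]
In (3), $H$ is uniformly convex in $a$, so the hypotheses of (2) hold with $r=2$.
\end{proof}

Case (3) includes the model of \cite[Section 4.3]{CF}, with any horizon. In case (4), finitely many transversal switching times give order $2$, and $\Delta>0$ almost everywhere gives $\om(\delta)=o(\delta)$.

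\section{Approximation of the $N$-player game}

\subsection{$\epsilon_N$-Nash equilibria}

\begin{theorem}\label{main}
Assume (A') and (B'). There is $C=C(T,d,K)$ such that the following holds with
\[
\epsilon_N:=C\sum_{k\ge1}e^{-k^2}\,\om\Big(\frac{Ck}{\sqrt N}\Big).
\]
For every $N$ and $\eta>0$ there is a Borel map $\gamma:[0,T]\times\Sigma\to A$ such that:
\begin{enumerate}
\item the decentralized vector $\gamma_i(t,\bx)=\gamma(t,x_i)$ is a feedback $(\epsilon_N+\eta)$-Nash equilibrium, and its state process $X$ satisfies $E\|\mu^N-m\|_\infty\le C/\sqrt N$;
\item the processes $\alpha_i(t)=\gamma(t,X_i(t^-))$ form an open-loop $(\epsilon_N+\eta+C/N)$-Nash equilibrium.
\end{enumerate}
If $\hg$ is ordinary, one can take $\gamma=\hg$ and $\eta=0$. If in addition (G) holds, the term $C/N$ can be omitted.
\end{theorem}

\begin{corollary}\label{cor}
A solution of order $\kappa$ yields decentralized feedback equilibria with error $O(N^{-\kappa/2})$. It yields open-loop equilibria with the same error if $\kappa\le2$, or if $\hg$ is ordinary and (G) holds. If $\om(\delta)=o(\delta)$, both errors are $o(N^{-1/2})$.
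\end{corollary}

The corollary follows from the theorem, Lemma~\ref{orders}(1) and dominated convergence. For $\kappa=1$ it recovers the bounds of \cite{CF}, without their Lipschitz assumption in the control.

\subsection{Proofs of the results}

For $\bx\in\Sigma^N$, let $\mu_\bx$ be its empirical measure, and let $\bx^{i,y}$ be $\bx$ with the $i$-th coordinate replaced by $y$. Given a possibly relaxed feedback vector $\gamma$, set
\begin{align*}
\mathcal L_i\phi(t,\bx)&:=\sum_{j\ne i}\sum_y\lambda(t,x_j,y,\gamma_j(t,\bx),\mu_\bx)\,[\phi(t,\bx^{j,y})-\phi(t,\bx)],\\
\mathcal H_i\phi(t,\bx)&:=\partial_t\phi(t,\bx)+\mathcal L_i\phi(t,\bx)+H^*\big(t,x_i,\mu_\bx,\phi(t,\bx^{i,\cdot})\big).
\end{align*}
The equation $\mathcal H_iw_i=0$, with $w_i(T,\bx)=\psi(x_i,\mu_\bx)$, is an ODE which is Lipschitz in the unknown. Let $w_i$ be its solution, and put $g_i(t,\bx):=w_i(t,\bx^{i,\cdot})\in\mathbb R^d$. We write $E^\beta_{t,\bx}$ for the expectation when the system starts from $\bx$ at time $t$, player $i$ uses $\beta$ and the others use $\gamma$.

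\begin{lemma}\label{verif}
The number $w_i(t,\bx)$ is the least cost of player $i$ starting from $(t,\bx)$, and it is attained by a feedback strategy. In particular $|w_i|\le C$ and $|\partial_tw_i|\le CN$. Moreover,
\begin{equation}\label{regret}
\Ex(\gamma)=\max_iE\int_0^TR\big(t,X_i,\gamma_i(t,X),\mu^N,g_i(t,X)\big)\,dt,
\end{equation}
where all players use $\gamma$. For every $\phi$ that is Lipschitz in $t$,
\begin{equation}\label{compare}
|w_i-\phi|(t,\bx)\le\sup_\beta E^\beta_{t,\bx}\Big[\int_t^T|\mathcal H_i\phi(s,X(s))|\,ds+|w_i-\phi|(T,X(T))\Big].
\end{equation}
\end{lemma}

\begin{proof}
By Dynkin's formula, the cost of $\beta$ from $(t,\bx)$ equals
\[
\phi(t,\bx)+E^\beta_{t,\bx}\Big[\int_t^T\!\big(\mathcal H_i\phi(s,X)+R(s,X_i,\beta,\mu^N,\phi(s,X^{i,\cdot}))\big)ds+(w_i-\phi)(T,X(T))\Big].
\]
The regret term is nonnegative, and it vanishes for the feedback given by $a^*$. This gives the first assertion and \eqref{regret} when $\phi=w_i$, and then \eqref{compare} for general $\phi$.
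\end{proof}

Next we control the empirical measure. Define
\[
\rho(t,p):=|p-m(t)|+N^{-1/2},\qquad\rho(s):=\rho(s,\mu^N(s)).
\]
Since $|\mu_{\bx^{i,y}}-\mu_\bx|\le2/N$, we have $\rho(t,\mu_{\bx^{i,y}})\le3\rho(t,\mu_\bx)$. For a system started at time $t$ with arbitrary, possibly relaxed, controls $\alpha_j$, let $\rho^*:=\sup_{t\le s\le T}\rho(s)$ and
\[
D(s):=\frac1N\sum_{j,y}\big|\lambda(s,X_j,y,\alpha_j,\mu^N)-\lambda(s,X_j,y,\hg(s,X_j),\mu^N)\big| .
\]

\begin{lemma}\label{fluct}
There is a random variable $M^*\ge0$ with $P(M^*>u)\le2d\,e^{-Nu^2/C}$ for all $u>0$, such that
\begin{equation}\label{gron}
\rho(s)\le\rho(t)+M^*+C\int_t^s(\rho(r)+D(r))\,dr,\qquad t\le s\le T .
\end{equation}
If the system starts at time $0$ from $(\xi_i)$, then $\zeta:=\rho(0)+M^*$ satisfies $P(\zeta>u)\le Ce^{-Nu^2/C}$.
\end{lemma}

\begin{proof}
Let $M$ be the martingale part of $\mu^N-\mu^N(t)$, and let $M^*=\sup_s|M(s)|$. The drift of $\mu^N$ differs from $b(s,\mu^N(s))$ by at most $2D(s)$, and $b$ is Lipschitz in $p$. This gives \eqref{gron}.

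Each coordinate $M_x$ has jumps $\pm1/N$, with total intensity at most $KN$. Hence $\exp(\theta NM_x(s)-KN\theta^2(s-t))$ is a supermartingale for $|\theta|\le1$. As $M^*\le B:=2+2KT$, we need only consider $u\le B$. Taking $\theta=\pm u/B$ gives $P(\sup_s|M_x|>u)\le2e^{-Nu^2/(2B)}$, and a union bound over $x$ gives the tail of $M^*$. The last claim follows by applying Hoeffding's inequality to $\mu^N(0)$.
\end{proof}

\begin{lemma}\label{value}
Suppose that $\rho^*\le B(\rho(t)+M^*)$ for every starting point $(t,\bx)$ and every control of player $i$, the others using $\gamma$. Then
\[
\|g_i(t,\bx)-V(t)\|\le CB\,\rho(t,\mu_\bx).
\]
\end{lemma}

\begin{proof}
Take $\phi(t,\bx)=V(t,x_i)$. Then $\mathcal L_i\phi=0$, and
\[
|\mathcal H_i\phi(t,\bx)|=|H^*(t,x_i,\mu_\bx,V(t))-H^*(t,x_i,m(t),V(t))|\le C\rho(t,\mu_\bx).
\]
Also $|w_i-\phi|(T,\bx)\le K\rho(T,\mu_\bx)$. Since $EM^*\le CN^{-1/2}$, inequality \eqref{compare} gives $|w_i(t,\bx)-V(t,x_i)|\le CB\rho(t,\mu_\bx)$. Apply this at each $\bx^{i,y}$.
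\end{proof}

The last lemma shows that the regret modulus also controls the rates of competing actions.

\begin{lemma}\label{dual}
Let $|p-m(t)|\le\delta$ and $\|g-V(t)\|\le\delta$, and write $\hg=\hg(t,x)$. Then for every $a\in A$,
\[
H(t,x,\hg,p,g)-H(t,x,a,p,g)+\delta\sum_y|\lambda(t,x,y,a,p)-\lambda(t,x,y,\hg,p)|\le\omega(t,2\delta).
\]
\end{lemma}

\begin{proof}
Let $g'(x)=g(x)$, and for $y\ne x$ let
\[
g'(y)=g(y)-\delta\operatorname{sign}\big(\lambda(t,x,y,a,p)-\lambda(t,x,y,\hg,p)\big).
\]
The left-hand side equals $H(t,x,\hg,p,g')-H(t,x,a,p,g')\le R(t,x,\hg,p,g')$, and $\|g'-V(t)\|\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Feedback strategies.} First let $\gamma_j(t,\bx)=\hg(t,x_j)$. If at most one player deviates, then $D\le2K/N\le2K\rho$. By \eqref{gron} and Gronwall's lemma, $\rho^*\le C(\rho(t)+M^*)$. Lemma~\ref{value} then gives
\begin{equation}\label{gV}
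\|g_i(t,\bx)-V(t)\|\le C\rho(t,\mu_\bx).
\end{equation}
When nobody deviates we have $\rho^*\le C\zeta$, so $E\|\mu^N-m\|_\infty\le C/\sqrt N$. By \eqref{regret} and \eqref{gV},
\begin{equation}\label{key}
\Ex(\gamma)\le E\int_0^T\omega(t,C\rho(t))\,dt\le E\,\om(C\zeta).
\end{equation}
By Lemma~\ref{fluct} there is $C_0$ with $P(\zeta>C_0(k-1)/\sqrt N)\le Ce^{-k^2}$ for all $k\ge1$. As $\om$ is nondecreasing, the right-hand side of \eqref{key} is at most $\epsilon_N$. This proves (1) for ordinary $\hg$. In general, apply Lemma~\ref{chat} of Appendix~A.

\emph{Open-loop strategies.} Let $\gamma$ be the ordinary map from (1). Fix $i$, a control $\beta$, a time $t$, and $\bx,y,y'$. Consider three systems driven by the same noise from time $t$:
\begin{itemize}
\item $X$ starts from $\bx^{i,y'}$, and all players use the feedback $\gamma$;
\item $\widetilde X$ starts from $\bx^{i,y}$, player $i$ uses $\beta$, and $j\ne i$ uses $\gamma(s,X_j(s^-))$;
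\item $\widehat X$ starts from $\bx^{i,y}$, player $i$ uses $\beta$, and $j\ne i$ uses $\gamma(s,\widehat X_j(s^-))$.
\end{itemize}
Let $n(s)$ be the number of $j\ne i$ for which $\widetilde X_j$ and $X_j$ have separated by time $s$. Until they separate they use the same action. By \eqref{sep}, each pair therefore separates with intensity at most $K|\widetilde\mu^N-\mu^N|\le2K(n+1)/N$. Gronwall's lemma gives $En(T)\le C$.

The same argument applies to $\widehat X$, so $E|\widetilde\mu^N(s)-\widehat\mu^N(s)|\le C/N$. Using \eqref{sep} again, $\widetilde X_i$ and $\widehat X_i$ separate with probability at most $C/N$. Hence the costs of player $i$ in these two systems differ by at most $C/N$. Taking $t=0$ and a common initial state proves (2).

Finally, assume that $\gamma=\hg$ and that (G) holds. The pair $(X,\widetilde X)$ is a finite chain controlled by $\beta$. Let $\overline w(t,\bx,\widetilde\bx)$ be the least cost of player $i$ for this chain. We have just shown that
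\[
|\overline w(t,\bx^{i,y'},\bx^{i,y})-w_i(t,\bx^{i,y})|\le C/N.
\]
As in Lemma~\ref{verif}, the largest gain of player $i$ is the expected integral of the regret for $\overline w$ along the path without deviation, where $\widetilde X=X$. Write $\hg=\hg(t,x_i)$ and $y_a(u)=x_i+f(t,x_i,u,a,\mu_\bx)$. At the state $(\bx,\bx)$, the action $a$ enters the Bellman equation for $\overline w$ only through
\[
c(t,x_i,a,\mu_\bx)+\int_U\overline w\big(t,\bx^{i,y_{\hg}(u)},\bx^{i,y_a(u)}\big)\,\nu(du).
\]
So this regret is at most
\[
\max_a\Big\{H(t,x_i,\hg,\mu_\bx,g_i)-H(t,x_i,a,\mu_\bx,g_i)+\frac CN\,\nu\{y_a\ne y_{\hg}\}\Big\}.
\]
By (G), \eqref{gV} and Lemma~\ref{dual}, this is at most $\omega(t,C\rho(t,\mu_\bx))$. We conclude as in \eqref{key}.
\end{proof}

\section{Exponentially small errors}

\subsection{Statement of the results}

We now allow the players to react to the empirical measure. Call the solution \emph{exponentially approximable} if there is a constant $C$, which may depend on the game and on the solution, such that for every $N$ some symmetric feedback vector $\gamma$ satisfies
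\[
\Ex(\gamma)\le Ce^{-N/C},\qquad E\|\mu^N-m\|_\infty\le C/\sqrt N .
\]

\begin{theorem}\label{expo}
Assume (A') and (B'). There is $\theta_0=\theta_0(T,d,K)>0$ such that every solution with $\limsup_{\delta\to0}\om(\delta)/\delta^2<\theta_0$ is exponentially approximable. In particular, this holds for every solution of order $\kappa>2$.
\end{theorem}

Smooth convex problems typically have order exactly $2$. For them, stability can replace the smallness of the constant. Put
\begin{align*}
\lambda^*(t,x,y,p,g)&:=\lambda(t,x,y,a^*(t,x,p,g),p),\\
b^*(t,p,g)&:=\sum_{x,y}p_x\lambda^*(t,x,y,p,g)(e_y-e_x),
\end{align*}
and assume:
\begin{itemize}
\item[\textbf{(D)}] We have $\hg(t,x)=a^*(t,x,m(t),V(t))$. The functions $\lambda^*$ and $H^*$ are differentiable in $(p,g)$ at $(m(t),V(t))$, uniformly in $t$, with bounded measurable derivatives. The function $\psi(x,\cdot)$ is differentiable at $m(T)$.
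\end{itemize}
For instance, (D) holds in the setting of Lemma~\ref{orders}(3) if the data are $C^2$ and the optimal actions stay in the interior of $A$. Derivatives in $p$ act on $S_0:=\{z\in\mathbb R^d:\sum_xz_x=0\}$. Viewing $H^*$ and $\psi$ as vectors indexed by $x$, the linearized mean field game system is
\begin{equation}\label{lin}
\dot z=b^*_pz+b^*_gv,\qquad-\dot v=H^*_pz+H^*_gv,\qquad v(T)=\psi_pz(T).
\end{equation}
The solution is \emph{stable} if, for every $s\in[0,T]$, the only solution of \eqref{lin} on $[s,T]$ with values in $S_0\times\mathbb R^d$ and $z(s)=0$ is zero. This condition involves only the given solution, and the game may have others.

\begin{theorem}\label{stable}
Assume (A'), (B') and (D). If the solution is stable, then it is exponentially approximable.
\end{theorem}

\subsection{Proofs of the results}

Both proofs use one construction. Each player responds optimally to a truncated version of her own value function, evaluated slightly later in time. The truncation keeps the system near $m$, and we then check that it is inactive there.

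Let $\Gamma(t,x,p,g)\in A$ be a Borel map, let $h=e^{-N}$, and set
\begin{equation}\label{delay}
\gamma_i(t,\bx):=\Gamma\big(t,x_i,\mu_\bx,g_i((t+h)\wedge T,\bx)\big).
\end{equation}
The function $g_i(T,\cdot)$ is known, and $w_i$ on $[t,T]$ depends only on $\gamma$ on $[t,T]$. So \eqref{delay} defines a symmetric feedback vector by backward induction over intervals of length $h$. A \emph{box} will be a closed ball for $\|\cdot\|$, and \emph{clipping} will mean the coordinatewise projection onto it.

\begin{lemma}\label{local}
Suppose that there are $B,\delta_1>0$, independent of $N$, such that the vector \eqref{delay} has the following properties.
\begin{enumerate}
\item[(a)] When all players use $\gamma$, we have $\rho^*\le B\zeta$.
\item[(b)] If $\rho(t,\mu_\bx)\le\delta_1$, then $\Gamma(t,x_i,\mu_\bx,g)=a^*(t,x_i,\mu_\bx,\Pi g)$ for all $g$, where $\Pi$ is the clipping onto a box that contains $g_i(t,\bx)$.
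\end{enumerate}
Then the solution is exponentially approximable.
\end{lemma}

\begin{proof}
Clipping is $1$-Lipschitz. Hence, if $\rho(t,\mu_\bx)\le\delta_1$, the regret in \eqref{regret} is at most
\[
4K\|\Pi g_i((t+h)\wedge T,\bx)-g_i(t,\bx)\|\le CNh.
\]
Elsewhere it is at most $C$. So $\Ex(\gamma)\le CNe^{-N}+CP(B\zeta>\delta_1)$, and both required bounds follow from Lemma~\ref{fluct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expo}]
The constants $\Lambda\ge1$ and $\theta_0$ will be chosen below. Take $\delta_0>0$ such that $\om(2\delta)\le4\theta_0\delta^2$ for $\delta\le\delta_0$. Let $\Pi_{t,p}$ be the clipping onto the box with centre $V(t)$ and radius $\Lambda\rho(t,p)$, and use \eqref{delay} with
\[
\Gamma(t,x,p,g):=\begin{cases}a^*(t,x,p,\Pi_{t,p}g)&\text{if }\Lambda\rho(t,p)\le\delta_0,\\ a^*(t,x,m(t),V(t))&\text{otherwise.}\end{cases}
\]

Start the system at any $(t,\bx)$, and let player $i$ use any control. We argue path by path, with $\delta:=\min(\Lambda\rho^*,\delta_0)$. At time $s$, each player $j\ne i$ uses an action that is optimal for a pair $(p,g)$ within $\delta$ of $(m(s),V(s))$, where $p$ is either $\mu^N(s)$ or $m(s)$. For an optimal action, the difference of Hamiltonians in Lemma~\ref{dual} is nonnegative. That lemma and the Lipschitz continuity of the rates thus give
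\[
D(s)\le\frac{\omega(s,2\delta)}{\delta}+C\rho(s).
\]
The integral of the first term is at most $\om(2\delta)/\delta\le4\theta_0\Lambda\rho^*$. By \eqref{gron} and Gronwall's lemma,
\[
\rho^*\le C_1\big(\rho(t)+M^*+\theta_0\Lambda\rho^*\big),\qquad C_1=C_1(T,d,K).
\]
If $C_1\theta_0\Lambda\le1/2$, it follows that $\rho^*\le2C_1(\rho(t)+M^*)$. Lemma~\ref{value} then gives $\|g_i(t,\bx)-V(t)\|\le C_2\rho(t,\mu_\bx)$, where $C_2=C_2(T,d,K)$ does not depend on $\Lambda$ or $\theta_0$.

Choose $\Lambda=\max(1,C_2)$ and $\theta_0=1/(2C_1\Lambda)$. Then Lemma~\ref{local} applies with $B=2C_1$ and $\delta_1=\delta_0/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Here constants may depend on the solution, but not on $N$ or on the parameter $L\ge1$ introduced below.

Solving \eqref{lin} backwards from $z(T)=q\in S_0$ gives $z(t)=\Phi(t)q$ and $v(t)=\Psi(t)q$. By stability, every $\Phi(t)$ is invertible on $S_0$. So $\Theta:=\Psi\Phi^{-1}$ is Lipschitz in $t$ and satisfies
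\begin{equation}\label{ric}
\dot\Theta+\Theta(b^*_p+b^*_g\Theta)+H^*_p+H^*_g\Theta=0,\qquad\Theta(T)=\psi_p.
\end{equation}
Let $\widehat V(t,p):=V(t)+\Theta(t)(p-m(t))$. Use \eqref{delay} with $\Gamma(t,x,p,g):=a^*(t,x,p,\Pi_{t,p}g)$, where $\Pi_{t,p}$ is the clipping onto the box with centre $\widehat V(t,p)$ and radius $e^{-Lt}\rho(t,p)$.

Every point of this box is within $C\rho(t,p)$ of $V(t)$. By (D) and the boundedness of the rates, $D\le C\rho$ whenever at most one player deviates. Lemma~\ref{fluct} yields $\rho^*\le C(\rho(t)+M^*)$. This gives (a) of Lemma~\ref{local}, and also
\begin{equation}\label{mom}
E^\beta_{t,\bx}\rho^*\le C\rho(t,\mu_\bx),\qquad E^\beta_{t,\bx}(\rho^*)^2\le C\rho(t,\mu_\bx)^2 .
\end{equation}

We apply \eqref{compare} to $\phi(t,\bx):=\widehat V(t,\mu_\bx)(x_i)$. Write $p=\mu_\bx$, $z=p-m(t)$ and $\rho=\rho(t,p)$, and fix $\eta>0$. By (D), the first order expansions of $\lambda^*$, $b^*$, $H^*$ and $\psi$ on our boxes have remainders bounded by $\eta\rho+C_\eta\rho^2$. Note also that $1/N\le\rho^2$. Let $\simeq$ denote equality up to an error $C(e^{-Lt}+\eta)\rho+C_\eta\rho^2$.

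The function $\widehat V$ is affine in $p$, and each player $j\ne i$ responds to a vector within $e^{-Lt}\rho$ of $\widehat V(t,p)$. Also $\|\phi(t,\bx^{i,\cdot})-\widehat V(t,p)\|\le C/N$. Therefore
\begin{align*}
\partial_t\phi&=\big[\dot V+\dot\Theta z-\Theta\dot m\big](x_i),\\
\mathcal L_i\phi&\simeq\big[\Theta\,b^*(t,p,\widehat V(t,p))\big](x_i)\simeq\big[\Theta\dot m+\Theta(b^*_p+b^*_g\Theta)z\big](x_i),\\
H^*(t,x_i,p,\phi(t,\bx^{i,\cdot}))&\simeq\big[-\dot V+(H^*_p+H^*_g\Theta)z\big](x_i).
\end{align*}
Adding these lines and using \eqref{ric} gives $\mathcal H_i\phi\simeq0$. At time $T$ we have $|w_i-\phi|\le\eta\rho+C_\eta\rho^2$. Now use \eqref{compare} at the points $\bx^{i,y}$, together with \eqref{mom} and $\int_t^Te^{-Ls}ds\le e^{-Lt}/L$. We obtain
\[
\|g_i(t,\bx)-\widehat V(t,\mu_\bx)\|\le C_3\Big(\frac{e^{-Lt}}L+\eta\Big)\rho+C'_\eta\rho^2,
\]
where $C_3\ge1$ is independent of $L$ and $\eta$.

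Choose $L=3C_3$, then $\eta=e^{-LT}/(3C_3)$, and then $\delta_1=e^{-LT}/(3C'_\eta)$. For $\rho\le\delta_1$ the right-hand side is at most $e^{-Lt}\rho$. This is (b) of Lemma~\ref{local}.
\end{proof}

\section{Lower bounds}

\subsection{Exit games}

Let $\Sigma=\{1,2\}$, $T=1$, $A=[0,1]$ and $m_0=(\frac12,\frac12)$, and let $\nu$ be Lebesgue measure on $U=[0,2]$. Given $\sigma\in[0,1]$ and functions $\ell\ge0$ and $\chi$, with $\ell(0)=0$, set
\[
f=\one_{\{x=1,\ u<\sigma+a\}},\qquad c=\ell(a),\qquad\psi(1,p)=\chi(p_2),\qquad\psi(2,p)=0 .
\]
A player in state $1$ is \emph{active}. She exits to the absorbing state $2$ at rate $\sigma+a$, and after exiting she can avoid all further costs. The games below satisfy (A'), (B') and (G). The constants in them have not been optimized.

\begin{theorem}\label{lowpoly}
Let $1\le\kappa\le2$. Take $\sigma=0$, $\ell(a)=a^{\kappa/(\kappa-1)}$ (with $\ell=0$ if $\kappa=1$), and $\chi(p_2)=G(p_2-\frac12)$ with $G=4\cdot10^4$. Then $m\equiv m_0$, $V\equiv0$, $\hg\equiv0$ is a solution of order $\kappa$. For all large $N$, every open-loop or feedback strategy vector with $E\|\mu^N-m\|_\infty\le10^{-5}$ satisfies
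\[
\Ex\ge\tfrac12N^{-\kappa/2}.
\]
\end{theorem}

For $\kappa=2$ this game satisfies the hypotheses of Lemma~\ref{orders}(3), with a linear terminal cost. So $1/N$ is the optimal rate for that class.

\begin{theorem}\label{lowexp}
Take $\sigma=1/100$ and $\ell(a)=a$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,0.51]$ and to $G=10^6$ on $[0.52,1]$. Then $m_1(t)=\frac12e^{-\sigma t}$, $V\equiv0$, $\hg\equiv0$ is a stable solution, and $\om(\delta)=0$ for $\delta\le1/2$. For all large $N$, every feedback vector with $E\|\mu^N-m\|_\infty\le1/10$ satisfies
\[
\Ex>e^{-3N}.
\]
\end{theorem}

Neither theorem assumes that the strategies are symmetric or decentralized.

\subsection{Proofs of the results}

\begin{lemma}\label{birth}
Let $n$ be an adapted process on $[0,1]$ with values in $\{0,\dots,N\}$ and $n(0)=0$. Suppose that it jumps up by one with bounded intensity $Nk(t)$, and down by one with intensity at most $n(t^-)$. Then
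\[
E\Big(\frac16\int_0^1k\,dt-\frac{n(1)}N\Big)_+\le\frac1N .
\]
\end{lemma}

\begin{proof}
Let $q(t)=e^{t-1}/2$ and $\Upsilon(t)=(1-q(t))^{n(t)}\exp(N\int_0^tqk\,ds)$. The drift of $\Upsilon$, divided by $\Upsilon$, is at most
\[
-\frac{n\dot q}{1-q}+Nqk-Nqk+\frac{nq}{1-q}=0 .
\]
Hence $E\Upsilon(1)\le1$. Since $q\ge1/6$ and $1-q(1)\ge e^{-1}$, we get $E\exp(\frac N6\int_0^1k\,dt-n(1))\le1$. Now use $x_+\le e^x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowpoly}]
The triple is clearly a solution, and
\[
\omega(t,\delta)=\max_{a\in[0,1]}(2\delta a-\ell(a))\le(2\delta)^\kappa.
\]
Fix a strategy vector as in the statement. Let $\alpha_i$ be its control processes and $\tau_i$ the exit times, with $\tau_i=0$ if $\xi_i=2$ and $\tau_i=\infty$ if there is no exit. Set
\[
W:=\mu^N_2(1)-\tfrac12,\qquad F:=\big\{N^{-1/2}\le\mu^N_2(0)-\tfrac12\le2N^{-1/2}\big\}\in\mathcal F_0 .
\]
By the central limit theorem, $P(F)\ge1/50$ for large $N$. Let $P'=P(\cdot\,|F)$, under which the $\N_i$ keep their law. Since $\mu_2^N$ is nondecreasing, $N^{-1/2}\le W\le1/2$ on $F$. Moreover,
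\[
E'W\le50E|W|=25E|\mu^N(1)-m_0|\le1/4000.
\]
Let $Y$ be the conditional expectation of $W$, under $dt\otimes P'$, given the predictable $\sigma$-field. We take a version with values in $[N^{-1/2},1/2]$.

\emph{Step 1: the exit rate is often at most a multiple of $Y$.} Let $\overline\alpha(t)=\frac1N\sum_i\one_{\{\tau_i\ge t\}}\alpha_i(t)$. The number of exits has intensity $N\overline\alpha$, and on $F$ its final value is at most $NW$. By Jensen's inequality and Lemma~\ref{birth},
\[
E'\int_0^1\frac{\overline\alpha}Y\,dt\le E'\Big[\frac1W\int_0^1\overline\alpha\,dt\Big]\le6\Big(1+\frac{\sqrt N}N\Big)\le8 .
\]
Let $\pi(t):=\frac1N\#\{i:\xi_i=1,\ \N_i([0,t)\times[0,1])=0\}$. This process is nonincreasing, and under $P'$ the variable $\pi(1)$ tends to $1/(2e)>1/6$ in probability. Consider the predictable set
\[
\mathcal G:=\big([0,1]\times F\big)\cap\{\pi\ge1/6,\ \overline\alpha\le32Y,\ Y\le1/400\}.
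\]
By Markov's inequality, its $dt\otimes P'$ measure is at least $1-o(1)-\frac14-\frac1{10}$, which exceeds $\frac12$ for large $N$.

Define $h:=(400Y)^{\kappa-1}\one_{\mathcal G}\in[0,1]$ and $I:=E'\int_0^1hY\,dt$. On $\mathcal G$ we have $h\ge400Y$ and $h\ge Y^{\kappa-1}$, because $1\le\kappa\le2$. Also $\ell(h)\le400hY$. Hence
\begin{equation}\label{I}
I\ge\frac12\max\Big(N^{-\kappa/2},\frac{400}N\Big),\qquad E'\int_0^1\ell(h)\,dt\le400I .
\end{equation}

\emph{Step 2: the deviation.} Let player $i$ use $\alpha_i\vee h$ until she exits, and $0$ afterwards. Her new exit time is some $\widetilde\tau_i\le\tau_i$. Before $\widetilde\tau_i$ all states coincide with those of the original system, in both the open-loop and the feedback game. After $\widetilde\tau_i$ she pays nothing. Thus any reaction of the other players is irrelevant to her.

Outside $F$ the deviation does not increase her cost. On $F$, since $\ell(\alpha_i\vee h)\le\ell(\alpha_i)+\ell(h)$, it lowers her cost by at least
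\[
GW\one_{\{\widetilde\tau_i\le1<\tau_i\}}-\int_0^1\ell(h)\,dt.
\]
Put $n(t):=\#\{i:\widetilde\tau_i\le t<\tau_i\}$. Averaging over $i$ gives
\begin{equation}\label{gain}
\Ex\ge P(F)\,E'\Big[GW\,\frac{n(1)}N-\int_0^1\ell(h)\,dt\Big].
\end{equation}

\emph{Step 3: the gain.} The process $n$ satisfies the hypotheses of Lemma~\ref{birth} with
\[
k(t)=\frac1N\sum_i\one_{\{\widetilde\tau_i\ge t\}}(h(t)-\alpha_i(t))_+\ge\pi(t)h(t)-\overline\alpha(t).
\]
On $\mathcal G$ this is at least $h/6-32Y\ge h/12$, and outside $\mathcal G$ we have $k=h=0$. Recall that $0<W\le1/2$ on $F$ and that $k$ is predictable. Lemma~\ref{birth} and \eqref{I} give
\[
E'\Big[W\frac{n(1)}N\Big]\ge\frac16E'\int_0^1Yk\,dt-\frac1{2N}\ge\frac I{72}-\frac I{400}.
\]
Inserting this in \eqref{gain}, we obtain
\[
\Ex\ge\frac1{50}\Big(\frac G{72}-\frac G{400}-400\Big)I\ge I\ge\frac12N^{-\kappa/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
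For $\kappa>2$, the game of Theorem~\ref{lowpoly} still has the solution $(m_0,0,0)$, of order $\kappa$. Let all players use $\hg\equiv0$, and apply \eqref{gain} with $h=N^{-(\kappa-1)/2}\one_F$. For large $N$, on $F$ we have $\ell(h)=N^{-\kappa/2}$, and $E'n(1)/N\ge\frac13(1-e^{-h})\ge h/6$. Hence $\Ex\ge N^{-\kappa/2}$. So the rate in Corollary~\ref{cor} is attained by the mean field strategy for every $\kappa$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{lowexp}]
Since $m_2(1)\le0.505$, the function $\chi$ vanishes near $m_2(1)$. The action $0$ is optimal whenever $g(1)-g(2)\le1$. Hence the triple is a solution, and $\om(\delta)=0$ for $\delta\le1/2$. Condition (D) holds with $b^*_g=0$, so the solution is stable.

Let $\gamma$ be a feedback vector with $\Ex(\gamma)\le e^{-3N}$. We show that $E\|\mu^N-m\|_\infty>1/10$ if $N$ is large.

\emph{Step 1: the regret is small at every configuration.} Let
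\[
r_j(t,\bx):=R(t,x_j,\gamma_j(t,\bx),\mu_\bx,g_j(t,\bx)),\qquad r(t):=\sum_{j,\bx}r_j(t,\bx).
\]
The system may start at $\bx$ and never jump, so $P(X(t)=\bx)\ge2^{-N}e^{-2N}$. By \eqref{regret},
\begin{equation}\label{rsmall}
\int_0^1r(t)\,dt\le N(2e^2)^Ne^{-3N}\longrightarrow0 .
\end{equation}
We have $w_j\ge0$ everywhere, and $w_j=0$ when $x_j=2$. When $x_j=1$, the Hamiltonian is $H^*=-\sigma w_j-(w_j-1)_+$, and $r_j=\gamma_j(1-w_j)+(w_j-1)_+$. So for active players,
\begin{equation}\label{super}
-\partial_tw_j\ge\mathcal L_jw_j-2w_j,\qquad\text{and}\qquad w_j\ge2\ \Longrightarrow\ 1-\gamma_j\le r_j .
\end{equation}

\emph{Step 2: a travelling subsolution.} Let $\phi(s)=(1-e^{-s})^2$ for $s\ge0$, and $\phi(s)=0$ for $s<0$. For $s\ge0$ we have $\phi'(s)=2e^{-s}\sqrt{\phi(s)}$ and $\phi(s+1)-\phi(s)\ge(1-e^{-1})^2e^{-s}\ge e^{-s}/3$. Thus, for all $s$,
\begin{equation}\label{phi}
\phi'(s)\le6\sqrt{\phi(s)}\,\big(\phi(s+1)-\phi(s)\big).
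\end{equation}
With $p=\mu_\bx$, define
\[
v(t,\bx):=Ge^{-3(1-t)}\phi(s),\qquad s=N\big(p_2-0.52+0.03(1-t)\big).
\]
Then $v(1,\bx)\le\chi(p_2)$ and $-\partial_tv=-3v+0.03NGe^{-3(1-t)}\phi'(s)$. Let $\nabla v\in[0,G]$ be the increment of $v$ when one player exits. If $x_i=1$, let $n=Np_1-1$ be the number of other active players. We claim that, for large $N$,
\begin{equation}\label{sub}
-\partial_tv\le-2v+n\big(\sigma+\one_{\{v\ge3\}}\big)\nabla v .
\end{equation}

If $n\ge N/5$, then \eqref{phi} gives $0.03N\phi'(s)\le n\sqrt{\phi(s)}\,(\phi(s+1)-\phi(s))$. Here $\sqrt\phi\le1$ always, and $v<3$ implies $\phi<3e^3/G<\sigma^2$. So \eqref{sub} holds in this case. If $n<N/5$, then $s\ge N/4$ for large $N$. Hence $0.03N\phi'(s)\le0.06Ne^{-N/4}\le\phi(s)$, and \eqref{sub} holds again.

\emph{Step 3: comparison.} Let $y(t)$ be the maximum of $(v-w_i)_+(t,\bx)$ over all $i$ and all $\bx$ with $x_i=1$. This function is Lipschitz, and $y(1)=0$.

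Suppose that $y(t)\le1$. At a configuration with $v\ge3$, every active player then has $w_j\ge2$, so $1\le\gamma_j+r_j$ by \eqref{super}. Consequently, at every configuration with $x_i=1$,
\[
n\big(\sigma+\one_{\{v\ge3\}}\big)\nabla v\le\mathcal L_iv+Gr(t).
\]
Combining this with \eqref{super} and \eqref{sub} gives
\[
-\partial_t(v-w_i)\le\mathcal L_i(v-w_i)-2(v-w_i)+Gr(t).
\]
At a positive maximum, the first two terms on the right are nonpositive. So $-\dot y\le Gr$ almost everywhere on $\{y\le1\}$. By \eqref{rsmall}, $G\int_0^1r\,dt<1$ for large $N$. It follows that $y\le1$ on all of $[0,1]$.

\emph{Step 4: the players leave.} If $t\le1/5$ and $p_2\ge0.499$, then $s\ge0.003N$, so $v\ge3$ for large $N$. At such points every active player has $\gamma_j\ge1-r_j$, by Step 3. As $\mu^N_2$ is nondecreasing, for almost every $t\le1/5$ we get
\[
\frac d{dt}E\mu^N_1(t)\le-E\mu^N_1(t)+P\big(\mu^N_2(0)<0.499\big)+r(t).
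\]
By \eqref{rsmall} and the law of large numbers, $E\mu^N_1(1/5)\le\frac12e^{-1/5}+o(1)\le0.41$. On the other hand, $m_1(1/5)\ge0.499$. Therefore $E\|\mu^N-m\|_\infty>1/10$.
\end{proof}

\section{Conclusions}

Under (A') and (B'), we have proved the following.
\begin{enumerate}
\item A solution of order $\kappa$ yields decentralized feedback equilibria with error $O(N^{-\kappa/2})$ (Theorem~\ref{main} and Corollary~\ref{cor}). Every solution has order $1$, and the uniformly convex problems of Lemma~\ref{orders}(3) have order $2$.
\item For $1\le\kappa\le2$, this rate also holds for open-loop equilibria. It is optimal among all open-loop and feedback strategies whose empirical measures approach the solution (Theorem~\ref{lowpoly}).
\item Solutions of order $\kappa>2$, and stable solutions satisfying (D), are limits of feedback equilibria with exponentially small error (Theorems~\ref{expo} and~\ref{stable}). In general no feedback strategies achieve a faster than exponential rate (Theorem~\ref{lowexp}).
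\end{enumerate}
Optimality is meant in the worst case over the solutions of a given order. We have not determined the best rate for an individual unstable solution of order $2$, nor the best open-loop rate for $\kappa>2$.

\appendix

\section{Approximation of relaxed controls}

\begin{lemma}\label{chat}
Fix $N$. There are Borel maps $\gamma^n:[0,T]\times\Sigma\to A$ whose decentralized vectors satisfy $\Ex(\gamma^n)\to\Ex(\hg)$ and $\limsup_nE\|\mu^N-m\|_\infty\le C/\sqrt N$.
\end{lemma}

\begin{proof}
The chattering lemma \cite[Section 5.1]{CF} provides Borel maps $\gamma^n$ such that $\delta_{\gamma^n(t,x)}(da)\,dt\to\hg(t,x)(da)\,dt$ weakly, for every $x$. Hence, for all $t$, $x$ and continuous $\phi$,
\[
\int_0^t\phi(s,\gamma^n(s,x))\,ds\longrightarrow\int_0^t\!\int_A\phi(s,a)\,\hg(s,x)(da)\,ds .
\]

We use the classical averaging principle. Let $F_n(t,v)$ and $F(t,v)$ be measurable in $t$, uniformly Lipschitz in $v$, and uniformly bounded on bounded sets. Suppose that $\int_0^tF_n(s,v)\,ds\to\int_0^tF(s,v)\,ds$ for all $t$ and $v$. Then the solutions of $\dot v=F_n(t,v)$, with a fixed initial or terminal value, converge uniformly to the solution of $\dot v=F(t,v)$. Indeed, they are equi-Lipschitz, and approximating a limit point by step functions shows that it solves the limit equation.

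The strategies enter the equation for $w_i$ only through $\mathcal L_i$, which is linear in the rates. The cost of player $i$ when nobody deviates solves a linear backward equation. The principle applies to both equations, so $\Ex(\gamma^n)\to\Ex(\hg)$ by Lemma~\ref{verif}.

It also applies to the forward equation of Definition~\ref{sol} with $\gamma^n$ in place of $\hg$, whose solution $m^n$ therefore converges uniformly to $m$. The proof of Lemma~\ref{fluct} uses only the forward equation. Applied to $(m^n,\gamma^n)$, for which $D=0$, it gives $E\|\mu^N-m^n\|_\infty\le C/\sqrt N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} R. Basna, A. Hilbert and V. N. Kolokoltsov, An epsilon-Nash equilibrium for non-linear Markov games of mean-field-type on finite spaces, \emph{Commun. Stoch. Anal.} 8 (2014); arXiv:1403.0426.

\bibitem{BC} E. Bayraktar and A. Cohen, Analysis of a finite state many player game using its master equation, \emph{SIAM J. Control Optim.} 56 (2018).

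\bibitem{BrC} A. Briani and P. Cardaliaguet, Stable solutions in potential mean field game systems, \emph{NoDEA} 25 (2018).

\bibitem{BFP} K. Burdzy, D. M. Frankel and A. Pauzner, Fast equilibrium selection by rational players living in a changing world, \emph{Econometrica} 69 (2001).

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton University Press, 2019.

\bibitem{CDFP} A. Cecchin, P. Dai Pra, M. Fischer and G. Pelino, On the convergence problem in mean field games: a two state model without uniqueness, \emph{SIAM J. Control Optim.} 57 (2019).

\bibitem{CF} A. Cecchin and M. Fischer, Probabilistic approach to finite state mean field games, \emph{Appl. Math. Optim.} 81 (2020); arXiv:1704.00984.

\bibitem{CP} A. Cecchin and G. Pelino, Convergence, fluctuations and large deviations for finite state mean field games via the master equation, \emph{Stochastic Process. Appl.} 129 (2019).

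\bibitem{DJS} S. Daudin, J. Jackson and B. Seeger, A selection principle for submodular potential mean field games, arXiv:2612.15559.

\bibitem{DT} M. F. Djete and N. Touzi, On approximate Nash equilibria in mean field games, arXiv:2601.20910.

\bibitem{Far} A. Farahmand, Action-gap phenomenon in reinforcement learning, \emph{Adv. Neural Inf. Process. Syst.} 24 (2011).

\bibitem{GGY} N. Gast, B. Gaujal and C. Yan, Exponential asymptotic optimality of Whittle index policy, \emph{Queueing Syst.} 104 (2023).

\bibitem{GMS} D. A. Gomes, J. Mohr and R. R. Souza, Continuous time finite state mean field games, \emph{Appl. Math. Optim.} 68 (2013), 99--143.

\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006).

\bibitem{HY} M. Huang and X. Yang, Linear quadratic mean field games: decentralized $O(1/N)$-Nash equilibria, arXiv:2107.09168.

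\bibitem{KL} S. Kakade and J. Langford, Approximately optimal approximate reinforcement learning, \emph{Proc. ICML}, 2002.

\bibitem{KLY} V. N. Kolokoltsov, J. Li and W. Yang, Mean field games and nonlinear Markov processes, arXiv:1112.3744.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).

\bibitem{Liu} J. Liu, Nash bounds for entropy-regularized linear-quadratic games with continuous types, arXiv:2611.38871.

\bibitem{NST} M. Nutz, J. San Mart\'in and X. Tan, Convergence to the mean field game limit: a case study, \emph{Ann. Appl. Probab.} 30 (2020); arXiv:1806.00817.

\bibitem{YGH} B. Yardim, A. Goldman and N. He, When is mean-field reinforcement learning tractable and relevant?, \emph{Proc. AAMAS}, 2024; arXiv:2402.05757.

\end{thebibliography}

\end{document}
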